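\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand\Im{\operatorname{Im}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\G{\mathcal{G}}
\allowdisplaybreaks

\begin{document}
\title[\v{S}eba statistics for lattice point scatterers]{\v{S}eba statistics for point scatterers on triangular and honeycomb lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the high Bloch eigenvalues of point scatterers on a triangular lattice and on a honeycomb lattice in a smooth layered medium. For almost every such medium, we determine the limit law of the desymmetrized spectrum at strong coupling. We prove that it has the level repulsion and the exponential tail predicted for \v{S}eba billiards. For the triangular lattice, the proportion of spacings smaller than \(s\) is asymptotic to an explicit multiple of \(s^2\). This covers a single scatterer on a closed surface. For the honeycomb lattice we find a different law, for which this proportion lies between multiples of \(s^2\log^2 s\) and \(s^{2-\epsilon}\).
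\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the high eigenvalues of point scatterers on the triangular lattice and on the honeycomb lattice. Such operators are defined by Krein's formula and decomposed by Floquet--Bloch theory \cite{AGHH}. Following the work of Fefferman and Weinstein \cite{FW} on smooth potentials, Lee \cite{Lee} showed that their dispersion bands meet in Dirac cones and that all high bands overlap. The spectrum then contains a half-line, and what remains to be understood at high energy is how the bands are arranged above a given quasimomentum. The cones suggest an answer. If two bands can meet only conically, a spacing smaller than \(s\) should occur with frequency about \(s^2\), instead of \(s\) for independent levels.

This is the level repulsion that \v{S}eba \cite{Seba} predicted in 1990 for a point scatterer in a two-dimensional integrable system. Shigehara \cite{Sh} argued that it appears only at strong coupling, where the parameter of the scatterer moves logarithmically with the energy. Albeverio and \v{S}eba \cite{AS}, Bogomolny, Gerland and Schmit \cite{BGS}, and Aizenman and Warzel \cite{AW} studied the random model in which the unperturbed levels are replaced by a Poisson process. For equal weights, \cite{BGS} derives the spacing density \(\frac{\pi\sqrt3}{2}s\) at small \(s\), together with exponential decay at large \(s\).

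Much less has been proved for actual operators. Rudnick and Uebersch\"ar \cite{RU2} showed that a scatterer with a fixed parameter does not change the spacing law of a flat two-torus, and in \cite{RU1} they raised the strong coupling limit as a problem. Kurlberg \cite{Ku} and Lutsko \cite{Lu} obtained repulsion and a spacing law on the cubic three-torus. There the unperturbed levels are integers and the law is of a different, arithmetic kind. We know of no earlier proof of the predicted law for a two-dimensional operator. We obtain it after replacing the Euclidean metric by a layered metric \(W(y)(dx^2+dy^2)\), which may be analytic and arbitrarily close to the flat one.

\begin{thm*}(Theorems~\ref{limit}, \ref{tri} and \ref{honey})
Fix a quasimomentum and a symmetry class as in Section~\ref{media}. For almost every profile \(W\) and every \(\alpha_0\in\R\), consider point scatterers with parameter \(\alpha_0-\frac1{4\pi}\log T\) on either lattice. As \(T\to\infty\), the eigenvalues in \([T,2T]\), scaled to mean spacing one, converge locally in law to an explicit point process. Their spacings have a limiting distribution function \(\G\) with an exponential tail, and as \(s\to0\),
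\begin{align*}
\G(s)&\sim C_Ws^2 &&\text{for the triangular lattice},\\
cs^2\log^2s\le\G(s)&\le C_\epsilon s^{2-\epsilon} &&\text{for the honeycomb lattice}.
\end{align*}
Here \(\epsilon>0\) is arbitrary and \(C_W\in(0,\infty)\) is given by \eqref{CW}. If instead the parameter is held fixed, the limit is a Poisson process.
\end{thm*}

The flat medium \(W=1\) is not covered. For the triangular lattice, our argument reduces that case to the conjecture of Berry and Tabor \cite{BT} for a shifted lattice, which is open although its pair correlation is known under Diophantine conditions \cite{Mar}.

The main difficulty is that the Green function at energy \(E\) depends on the whole spectrum through a conditionally convergent sum. Proposition~\ref{transfer} controls the distant levels with no error term in Weyl's law, and the limit law follows in Theorem~\ref{limit}. We then study small spacings, first for the triangular lattice in Section~\ref{sec:tri} and then for the honeycomb lattice in Section~\ref{sec:honey}. The input on the unperturbed eigenvalues and eigenfunctions is proved in Appendix~\ref{app}. It adapts to smooth curves the moment method used by Sinai \cite{Si}, Major \cite{Maj} and Minami \cite{Mi} for lattice points near rough random curves.

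\section{Preliminaries}
\subsection{Lattice structures and layered media}\label{media}
Let \(\mathbf v_1=2\pi(\sqrt3,1)\), \(\mathbf v_2=2\pi(\sqrt3,-1)\), \(\Lambda=\Z\mathbf v_1\oplus\Z\mathbf v_2\) and \(\Gamma=\R^2/\Lambda\). The scatterers are placed on \(\Lambda+Y\). For the triangular lattice \(Y=\{\mathbf0\}\), and for the honeycomb lattice \(Y=\{\mathbf0,\mathbf x_0\}\) with \(\mathbf x_0=\frac23(\mathbf v_1+\mathbf v_2)=(8\pi/\sqrt3,0)\). We write \(N=\#Y\).

A \emph{profile} is a smooth, positive, even, \(2\pi\)-periodic function \(W(y)\) with \(W'<0\) on \((0,\pi)\) and \(W''(0)<0<W''(\pi)\). Thus the scatterers lie on the lines where \(W\) is largest. Fix any profile \(W_0\) and any sequence \(\varepsilon_l>0\) which decays faster than all powers of \(l\) and is so small that
\[
W_\omega(y)=W_0(y)+\sum_{l\ge0}\varepsilon_l\omega_l\cos ly
\]
is a profile whenever all \(\omega_l\in[-1,1]\). The phrase ``almost every \(W\)'' refers to independent uniform \(\omega_l\).

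Fix \(\mathbf k=(k,0)\) with \(4\sqrt3k\notin\Z\). Let \(\mathcal H\subset L^2(\Gamma,W\,dx\,dy)\) be the space of Bloch functions with quasimomentum \(\mathbf k\) that are even in \(y\). When \(N=1\) we also allow \(\mathbf k=\mathbf0\), and then \(\mathcal H\) consists of the functions even in both \(x\) and \(y\). The other symmetry classes vanish on \(Y\) and do not feel the scatterers.

\subsection{Notation}
\begin{enumerate}
\item \(\overline W=\int_0^\pi W\,dy\) and \(\tau(c)=\int_0^\pi W(W-c)_+^{-1/2}dy\), where the integrand is zero on \(\{W\le c\}\).
\item \(d=\sqrt3\,\overline W\) if \(k\neq0\), and \(d=\frac{\sqrt3}2\overline W\) if \(k=0\).
\item \(A=-W^{-1}\Delta\) on \(\mathcal H\). Its eigenvalues \(\lambda_n\) have density \(d\) by Weyl's law.
\item \(\psi_n\) are orthonormal eigenfunctions of \(A\) of the form \(e^{ip_jx}f(y)\), or \(\cos(p_jx)f(y)\) with \(j\ge0\) if \(k=0\). Here \(p_j=k+j/(2\sqrt3)\). We put \(b_n=4\pi d|\psi_n(\mathbf0)|^2\) and \(r_n=j\bmod3\).
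\item \(g_z(\mathbf x,\mathbf x')\) is the Green function of \(-W^{-1}\Delta\) with quasimomentum \(\mathbf k\). Its values on \(Y\times Y\) form the matrix \(\mathbf g(z)\), with the singularity \(-\frac1{2\pi}\log|\mathbf x-\mathbf x'|\) subtracted on the diagonal.
\item \(A_\alpha\) is the operator on \(\mathcal H\) with scatterers of parameter \(\alpha\in\R\) on \(Y\). Its eigenvalues are \(\nu_1\le\nu_2\le\cdots\).
\item A \emph{mark} is a random variable \(B=\beta(c)\), where
\[\beta(c)=\overline W\,(W(0)-c)^{-1/2}/\tau(c)\]
and \(c\) has density \(c^{-1/2}\tau(c)/(\pi\overline W)\) on \((0,W(0))\).
\item \(\Pi=\{t_i\}\) is a Poisson process of intensity one on \(\R\). Each point has an independent mark \(B_i\) and an independent uniform class in \(\{0,1,2\}\). We set
\[F_r(z)=\lim_{R\to\infty}\sum_{|t_i|\le R,\ t_i\text{ of class }r}\frac{B_i}{t_i-z},\qquad F=F_0+F_1+F_2.\]
\end{enumerate}

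In (5), we have
\begin{equation}\label{gsum}
\mathbf g(z)-\mathbf g(z')=\sum_n\Big(\frac1{\lambda_n-z}-\frac1{\lambda_n-z'}\Big)\big[\psi_n(\mathbf y)\overline{\psi_n(\mathbf y')}\big]_{\mathbf y,\mathbf y'\in Y}.
\end{equation}
The short time expansion of the heat kernel gives a constant \(c_W\) such that
\begin{equation}\label{weyl}
\sum_{\lambda_n\le T}b_n\sim dT,\qquad \mathbf g(-T)=\Big(c_W-\frac{\log T}{4\pi}\Big)\mathrm{Id}+o(1).
\end{equation}

In (6), the operator is defined by Krein's formula \cite{AGHH},
\[
(A_\alpha-z)^{-1}=(A-z)^{-1}+\sum_{\mathbf y,\mathbf y'\in Y}[(\alpha-\mathbf g(z))^{-1}]_{\mathbf y\mathbf y'}\,(g_{\bar z}(\bullet,\mathbf y'),\bullet)\,g_z(\bullet,\mathbf y).
\]
The last term has trace \(-\partial_z\log\det(\mathbf g(z)-\alpha)\). Taking residues, we get
\begin{equation}\label{mult}
\operatorname{mult}(\lambda,A_\alpha)=\operatorname{mult}(\lambda,A)+\operatorname{ord}_\lambda\det(\mathbf g-\alpha).
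\end{equation}

In (7), we have \(1\lesssim\tau(c)\lesssim1+|\log|c-W(\pi)||\), because the critical points of \(W\) are nondegenerate. Hence
\begin{equation}\label{moments}
\EE B=1,\qquad \EE B^{3/2}<\infty,\qquad \EE B^{-m}<\infty\quad\text{for all }m>0.
\end{equation}

In (8), recall that a compensated Poisson integral \(J\) of a function \(\phi\) satisfies \(\EE|J|^{3/2}\lesssim\int|\phi|^{3/2}\) \cite{vBE}. So the limit exists at \(z=i\), and
\begin{equation}\label{FiL}
F_r(iL)\to i\pi/3\quad\text{in probability as }L\to\infty.
\end{equation}
The series for \(F_r(z)-F_r(i)\) converges absolutely. Thus the \(F_r\) are independent stationary meromorphic functions which preserve the upper half-plane and increase between their poles; compare \cite{AW}. By the L\'evy formula, \(F_r(0)\) has a Cauchy law. The family of Cauchy laws is preserved by real M\"obius maps and by independent sums. We also use the Mecke formula \cite{LP}, by which \(\Pi\) seen from a typical point is \(\Pi\) with an independent marked point added at \(0\).

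\section{Spectral statistics of lattice point scatterers}
Convergence of point processes will mean convergence in law of the finite configurations, with their marks, in every bounded window. The following description of the unperturbed operator is proved in Appendix~\ref{app}.

\begin{prop}\label{poisson}
For almost every \(W\) the following holds. If \(0<a<b\) and \(E\) is uniform in \([aT,bT]\), then the points \(d(\lambda_n-E)\), with marks \(b_n\) and classes \(r_n\), converge to \(\Pi\) as \(T\to\infty\).
\end{prop}

We fix such a \(W\). Since \(a\) and \(b\) are arbitrary, the limit is independent of \(E/T\). Let \(\mu_r=\sum_{r_n=r}b_n\delta_{d\lambda_n}\). Fatou's lemma gives \(\liminf\mu_r([0,T])/T\ge\frac13\) for each \(r\). By \eqref{weyl}, it follows that \(\mu_r([0,T])\sim T/3\).

\begin{prop}\label{transfer}
Let \(E\) be uniform in \([T,2T]\) and put
\[
F_r^T(z)=\int\Big(\frac1{\lambda-E-z}-\frac1{\lambda+T}\Big)d\mu_r(\lambda)+\frac13\log\frac ET.
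\]
Then \((F_r^T)_r\) converges in law to \((F_r)_r\), locally uniformly in \(\Im z>0\). The convergence is joint with that of \(E/T\) and of the points \(d\lambda_n-E\).
\end{prop}

\begin{proof}
We drop the index \(r\). For fixed \(L\), the integrand of \(F^T(z)-F^T(iL)\) is \(O((1+|\lambda-E|)^{-2})\). Since \(\mu([0,S])\lesssim1+S\), the region \(|\lambda-E|>R\) contributes \(O(1/R+1/T)\) in mean. The same holds for the limit, so these differences converge jointly by Proposition~\ref{poisson}. In view of \eqref{FiL}, it remains to prove that for every \(\epsilon>0\),
\begin{equation}\label{far}
\lim_{L\to\infty}\limsup_{T\to\infty}\PP\big(|F^T(iL)-i\pi/3|>\epsilon\big)=0.
\end{equation}

For \(\ell\le L\) let \(m(\lambda)=\mu((\lambda-\ell,\lambda])/\ell\) and \(v=m-\frac13\). We have \(\int_0^Sv=o(S)\) and \(|v|=v+2v_-\), where \(v_-\) is bounded. So Proposition~\ref{poisson} gives
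\[
\lim_{S\to\infty}\frac1S\int_0^S|v|=2\,\EE\Big(\frac13-\frac1\ell\sum_{0<t_i\le\ell}B_i\Big)_+=:e(\ell),
\]
where the sum runs over one class. By the law of large numbers, \(e(\ell)\to0\) as \(\ell\to\infty\).

Let \(K(\lambda)=(\lambda-E-iL)^{-1}-(\lambda+T)^{-1}\). Then
\[
\Big|\int K\,d\mu-\int_0^\infty Km\Big|\lesssim\int\Big(\frac{\ell}{(\lambda-E)^2+L^2}+\frac\ell{(\lambda+T)^2}\Big)d\mu,
\]
and the right side has mean \(O(\ell/L+\ell/T)\). A direct computation gives \(\int_0^\infty K=i\pi-\log(E/T)+o(1)\). It remains to estimate \(\int_0^\infty Kv\).

For \(\lambda>4T\) we have \(K=O(T\lambda^{-2})\), so this region contributes \(O(e(\ell))+o(1)\). So does the term \((\lambda+T)^{-1}\) on \([0,4T]\). What is left is the Cauchy integral of \(v1_{[0,4T]}\) at \(E+iL\). Convolution with the Poisson kernel contracts \(L^1\), and the Hilbert transform is of weak type \((1,1)\) \cite{St}. Therefore, uniformly in \(L\),
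\[
\PP\Big(\Big|\int_0^{4T}\frac{v(\lambda)\,d\lambda}{\lambda-E-iL}\Big|>\epsilon\Big)\lesssim\frac1{\epsilon T}\int_0^{4T}|v|=\frac{4e(\ell)+o(1)}\epsilon.
\]
Letting \(T\), then \(L\), then \(\ell\) tend to infinity proves \eqref{far}.
\end{proof}

\begin{defi}
Let \(e_r=1\) if \(N=1\), and \(e_r=(1,e^{4\pi ir/3})^{\mathsf T}\) if \(N=2\). For \(\kappa\in\R\) put
\[f_r=F_r-\kappa/3,\qquad M_\kappa(z)=\sum_{r=0}^2f_r(z)e_re_r^*.\]
Let \(Z_\kappa\) be the process of zeros of \(\det M_\kappa\). Let \(\G_\kappa(s)\) be the intensity of those zeros that are followed by another one within distance \(s\).
\end{defi}

For \(N=2\) we have \(\det M_\kappa=3(f_0f_1+f_1f_2+f_2f_0)\). By independence and stationarity, \(\det M_\kappa\) almost surely has a simple pole at each point of \(\Pi\), and no two of the \(f_r\) share a zero. Thus \(Z_\kappa\) is the solution set of
\begin{equation}\label{secular}
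F(z)=\kappa\quad(N=1),\qquad\frac1{f_0(z)}+\frac1{f_1(z)}+\frac1{f_2(z)}=0\quad(N=2).
\end{equation}

\begin{thm}\label{limit}
Let \(\alpha=c_W+(\kappa-\log T)/(4\pi)\) and let \(E\) be uniform in \([T,2T]\). Then the points \(d(\nu_n-E)\) converge to \(Z_{\kappa+\log u}\), where \(u\) is uniform in \([1,2]\) and independent of \(\Pi\). At every point of continuity of the limit,
\[
\frac{\#\{n:\nu_n\in[T,2T],\ d(\nu_{n+1}-\nu_n)\le s\}}{dT}\to\G(s):=\int_1^2\G_{\kappa+\log u}(s)\,du.
\]
For large \(s\) we have \(e^{-Cs}\le1-\G(s)\le e^{-cs}\), with \(c,C>0\). If \(\alpha\) is fixed instead, the points converge to \(\Pi\).
\end{thm}

\begin{proof}
Let \(M^T(z)=4\pi(\mathbf g(E+z/d)-\alpha)\). When \(N=2\) we have \(\psi_n(\mathbf x_0)=e^{i\mathbf k\cdot\mathbf x_0}e^{4\pi ir_n/3}\psi_n(\mathbf0)\), and we remove the first factor by a fixed unitary conjugation. Note that \(\sum_re_re_r^*=3\,\mathrm{Id}\). By \eqref{gsum}, \eqref{weyl} and Proposition~\ref{transfer}, applied at \(dT\), the function \(M^T\) converges to \(M=M_{\kappa+\log u}\). It does so jointly with the process \(\Pi^T=\{d(\lambda_n-E)\}\). By Skorokhod's theorem we may assume that the convergence is almost sure.

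Since \(\Im M^T>0\) in the upper half-plane, \(\frac1\pi\Im\operatorname{tr}\log M^T\) is harmonic there with values in \((0,N)\). It is the Poisson integral of \(\xi^T(t)\), the number of negative eigenvalues of \(M^T(t)\). At each real point, \(\xi^T\) drops by the order of \(\det M^T\). So \eqref{mult} says that the counting measure \(Z^T\) of the points \(d(\nu_n-E)\) is
\[Z^T=\Pi^T-(\xi^T)'.\]
In the same way \(Z=\Pi-\xi'\) for the limit. The Poisson integrals converge, so \(\xi^T\to\xi\) weakly-\(*\) in \(L^\infty\). Hence \(Z^T\to Z\) as distributions, and therefore as positive measures. If \(\alpha\) is fixed, then \(M^T/\log T\to-\mathrm{Id}\). In that case \(\xi^T\to N\) and \(Z^T\to\Pi\).

The same formulas show that for every interval \(I\),
\begin{equation}\label{interlace}
|Z^T(I)-\Pi^T(I)|\le N,\qquad|Z(I)-\Pi(I)|\le N.
\end{equation}
Thus \(\EE Z^T([0,1])\to1=\EE Z([0,1])\), and the variables \(Z^T([0,1])\) are uniformly integrable. Up to \(o(1)\), the quotient in the statement is the mean number of points of \(Z^T\) in \([0,1]\) that are followed by another within distance \(s\). So it converges to \(\G(s)\).

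Finally, \(\int_s^\infty(1-\G)\) is the probability that \(Z\) has no point in \([0,s]\). By \eqref{interlace}, this lies between \(e^{-(N+1)s}/(N+1)\) and \(\PP(\Pi([0,s])\le N)\). The bounds on the monotone function \(1-\G\) follow.
\end{proof}

From now on, constants are uniform for \(\kappa\) in bounded sets. Hence the results below for \(\G_\kappa\) also hold for \(\G\).

\subsection{Level repulsion on the triangular lattice}\label{sec:tri}
We first show that a small spacing usually comes from three nearby unperturbed levels.

\begin{lem}\label{three}
Let \(f\) be \(F-\kappa\) or one of the \(f_r\), and let \(B_0\) be an independent mark. Let \(\mathcal E\) be the event that
\[f(z_+)\ge B_0/s\quad\text{and}\quad f(z_-)\le-B_0/s\quad\text{for some }-s\le z_-<0<z_+\le s.\]
Then \(\PP(\mathcal E)=O(s^2)\). For \(K\ge1\), the probability that \(\mathcal E\) occurs and one of the intervals \([-Ks,0)\), \((0,Ks]\) has no pole of \(f\) is \(O(K^{-1/2}s^2)+o(s^2)\).
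\end{lem}

\begin{proof}
Let \(G\) be \(f\) without the terms with \(|t_i|\le1\), and let \(X=\sup_{[-1/2,1/2]}(|G|+|G'|)\). Then \(X\) is integrable and independent of the omitted terms. Put \(a_i=2B_i/|t_i|\) if \(|t_i|>2s\), and \(a_i=\infty\) otherwise. For \(K\ge0\), let \(S_\pm^K\) be the sum of the \(a_i\) over the poles with \(Ks<\pm t_i\le1\).

Let \(x=B_0/(2s)\). We take the second moment of \(\sum\min(1,a_i/x)\), using \(\min(1,a)^2\le a^{3/2}\) in the variance. This gives
\begin{equation}\label{Sbound}
\PP(S^K_\pm\ge x\mid B_0)\lesssim(1+B_0^{-2})\big(s(1+K)^{-1/2}+s^2\log^2s\big).
\end{equation}
On \(\mathcal E\) we have \(2x\le S_+^0+G(z_+)\) and \(2x\le S_-^0-G(z_-)\). There are three cases.

\emph{Case 1:} Both \(S^0_\pm\) are less than \(x\). Adding the two inequalities gives \(X\ge x/s\). This has probability \(o(s^2)\), since \(X/B_0\) is integrable.

\emph{Case 2:} Exactly one is less than \(x\). Then \(X\ge x\). By \eqref{Sbound}, independence and the integrability of \((1+B_0^{-2})X/B_0\), the probability is \(o(s^2)\).

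\emph{Case 3:} Both are at least \(x\). The two sums are independent, so the probability is \(O(s^2)\). If one of the two intervals has no pole, then \(S^0=S^K\) on that side, and \eqref{Sbound} gives the stated gain.
\end{proof}

\begin{thm}\label{tri}
For the triangular lattice, \(\G_\kappa(s)\sim C_Ws^2\) as \(s\to0\), where
\begin{equation}\label{CW}
C_W=\frac\pi{12}\,\EE\frac{(B_0+B_1+B_2)^{3/2}}{(B_0B_1B_2)^{1/2}}
\end{equation}
and \(B_0,B_1,B_2\) are independent marks.
\end{thm}

\begin{proof}
There is exactly one point of \(\Pi\) between consecutive points of \(Z_\kappa\). By the Mecke formula, \(\G_\kappa(s)=\PP(z_+-z_-\le s)\), where \(z_-<0<z_+\) are the zeros of \(F(z)-\kappa-B_0/z\) nearest to \(0\). This event implies \(\mathcal E\). Three points of \(\Pi\) lie in \([-Ks,Ks]\) with probability \(O_K(s^3)\). So, up to the error in Lemma~\ref{three}, we may assume that this interval contains exactly two points \(sa_1<0<sa_2\).

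Replace \(z\) by \(sz\) and multiply the equation by \(s\). The constant \(\kappa\) and all other points then contribute \(o(1)\) in probability. Hence \(z_\pm/s\) converge to the roots of
\[
\frac{\beta_1}{a_1-z}+\frac{\beta_2}{a_2-z}-\frac{\beta_0}z=0,\qquad\beta_i=\frac{B_i}{B_0+B_1+B_2}.
\]
The squared distance between the roots is
\begin{equation}\label{cone}
D(a)=\big((1-\beta_1)a_1+(1-\beta_2)a_2\big)^2-4\beta_0a_1a_2.
\end{equation}
Letting \(s\to0\) and then \(K\to\infty\), we obtain
\[\G_\kappa(s)/s^2\to\EE\operatorname{area}\{a_1<0<a_2,\ D(a)\le1\}.\]
The form \(D\) has determinant \(4\beta_0\beta_1\beta_2\), so \(\{D\le1\}\) is an ellipse of area \(\frac\pi2(\beta_0\beta_1\beta_2)^{-1/2}\). The six orderings of \(0,a_1,a_2\) cut it into parts of equal mean area, since the marks are exchangeable. This gives \eqref{CW}, which is finite by \eqref{moments}.
\end{proof}

\begin{rmk}
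For equal marks, \eqref{cone} describes the triangular lattice Dirac cone of \cite{Lee}, and \eqref{CW} equals \(\pi\sqrt3/4\), as predicted in \cite{BGS}. When \(W=1\) and \(N=1\), all marks are equal on the full Bloch space, for any \(\mathbf k\), and the classes are not needed. The proofs above then show that Poisson statistics for the numbers \(|\xi+\mathbf k|^2\), with \(\xi\) in the dual lattice, would imply \(\G(s)\sim\frac{\pi\sqrt3}4s^2\). We do not prove that hypothesis.
\end{rmk}

\subsection{Level repulsion on the honeycomb lattice}\label{sec:honey}
By \eqref{secular}, the eigenvalues are now the zeros of \(\Phi=\Phi_0+\Phi_1+\Phi_2\), where \(\Phi_r=-1/f_r\). This function increases between its poles. Its residues are small where some \(f_r\) is steep, so we begin by estimating how often this happens.

\begin{lem}\label{steep}
Let \(0<\epsilon<\frac12\), \(Q>0\) and \(a\in\R\). The solutions of
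\[f_r(z)=a,\qquad f_r'(z)\ge Q+Q^\epsilon a^2\]
have intensity \(O_\epsilon(Q^{-1/2+\epsilon})\), uniformly in \(a\).
\end{lem}

\begin{proof}
There is one solution of \(f_r=a\) between consecutive poles, so we may assume that \(Q\) is large. For \(z\in[0,1]\) write \(f_r=S_+-S_-+G\). Here \(S_+\) and \(S_-\) are the sums of \(B_i/|t_i-z|\) over the poles in \([-1,2]\) to the right and to the left of \(z\).

Let \(R=Q^{(1-\epsilon)/2}\). Discard the event that \(\sup_{[0,1]}(|G|+|G'|)>R\), and the event that some mark in \([-1,2]\) is less than \(Q^{-\epsilon/2}\). By Markov's inequality, independence and \eqref{moments}, this loses \(O(1/R)\) solutions in mean. Now \(f_r'\le Q^{\epsilon/2}(S_+^2+S_-^2)+R\). So at a solution,
\[\max S_\pm\gtrsim Q^{\epsilon/4}(R+|a|),\qquad|S_+-S_-|\le R+|a|.\]
Hence both \(S_\pm\) are at least \(R\). If \(t\) is the pole nearest to \(z\), it follows that \(\sum_{0<|t_i-t|\le3}B_i/|t_i-t|\ge R/2\). By the Mecke formula, the poles with this property have intensity at most
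\[\int_{-3}^3\EE\min\Big(1,\frac{2B}{R|t'|}\Big)dt'\lesssim\frac{\log R}R.\]
Each pole is nearest to at most two solutions, and the lemma follows.
\end{proof}

\begin{thm}\label{honey}
For the honeycomb lattice, every \(\epsilon>0\) and all small \(s\),
\[s^2\log^2s\lesssim\G_\kappa(s)\lesssim_\epsilon s^{2-\epsilon}.\]
\end{thm}

\begin{proof}[Proof of the upper bound]
Let \(I=[0,s]\). By \eqref{interlace},
\[\tfrac s2\G_\kappa(\tfrac s2)\le\EE(Z_\kappa(I)-1)_+\le3\PP(Z_\kappa(I)\ge2)+O(s^3).\]
So it suffices to show, for small \(\epsilon\), that \(I\) contains two zeros with probability \(O(s^{3-6\epsilon})\). We use two estimates.

First, let \(f\) be one of the \(f_r\) or the function \(\tilde f=(1/f_1+1/f_2)^{-1}\). Then \(f(0)\) has a Cauchy law, and \(f\) crosses each level with intensity at most one. Hence
\begin{equation}\label{large}
\PP(\textstyle\sup_I|f|\ge R)\lesssim1/R,\qquad 1\le R\le1/s.
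\end{equation}

Second, let \(s\le x\lesssim1/s\) and \(w^2\lesssim s^{\epsilon-1}x\). Then
\begin{equation}\label{sweep}
\PP\big(f_r(I)\cap[-w,w]\text{ has measure at least }x\big)\lesssim s^{-\epsilon}w(s/x)^{3/2}.
\end{equation}
Indeed, the levels attained on \(I\) with slope less than \(x/(2s)\) have measure at most \(x/2\). So on this event, the levels in \([-w,w]\) attained with slope at least \(x/(2s)\) have measure at least \(x/2\). We apply Lemma~\ref{steep} with \(Q=x/(4s)\) and exponent \(\epsilon/4\), noting that \(Q^{\epsilon/4}w^2\le Q\). It shows that each level in \([-w,w]\) is so attained with probability \(O(s^{1-\epsilon}(s/x)^{1/2})\). Markov's inequality gives \eqref{sweep}.

Let \(R_i=s^{-1+i\epsilon}\). Let \(V_r\) be the event that, for \(i=1\) or \(i=2\), the function \(|f_r|\) takes on \(I\) both a value \(\ge R_i\) and a value \(\le R_i/2\). By \eqref{sweep}, \(\PP(V_r)\lesssim s^{2-2\epsilon}\). Put \(m_r=\sup_I|f_r|\). Suppose that \(I\) contains two zeros and, by symmetry, that \(m_0\ge m_1\ge m_2\).

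\emph{Case 1:} \(m_0<R_1\). Then \(M=M_\kappa\) has no pole in \(I\) and is strictly increasing there. Both of its eigenvalues vanish in \(I\), so \(M(0)\le0\le M(s)\). With \(\Delta_r=f_r(s)-f_r(0)\), this gives
\[0\le-M(0)\le\sum_r\Delta_re_re_r^*.\]
Relabel the classes so that \(\Delta_0\ge\Delta_1\ge\Delta_2\). Let \(x_r\) be the least number \(2^is\ge\Delta_r\) with \(i\ge0\). Take unit vectors \(u_r\perp e_r\). The matrix elements of \(M\) on the pairs \((u_1,u_2)\), \((u_0,u_2)\) and \((u_0,u_0)\) are fixed nonzero multiples of \(f_0\), \(f_1\) and \(f_1+f_2\). By the Cauchy--Schwarz inequality,
\[
\sup_I|f_0|\lesssim x_0,\qquad\sup_I|f_1|\lesssim\sqrt{x_0x_1},\qquad|f_1(0)+f_2(0)|\lesssim x_1.
\]
Since \(x_0\lesssim R_1\), we can apply \eqref{sweep} to the first two conditions. When \(x_r=s\), the Cauchy law of \(f_r(0)\) gives the same bound. For the third condition we use the Cauchy law of \(f_2(0)\). Thus for given \(x_0\) and \(x_1\), the probability is at most a constant times
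\[
s^{-2\epsilon}\cdot x_0(s/x_0)^{3/2}\cdot\sqrt{x_0x_1}\,(s/x_1)^{3/2}\cdot x_1=s^{3-2\epsilon}.
\]
There are \(O(\log^2s)\) choices of \(x_0\) and \(x_1\).

\emph{Case 2:} \(m_0\ge R_1\) and \(m_1\ge R_2\). If also \(m_2\ge R_3\), the probability is \(O(s^{3-6\epsilon})\) by \eqref{large}. Otherwise \(V_0\) or \(V_1\) occurs, for if neither did, \(1/f_2\) would dominate in \eqref{secular} throughout \(I\). By independence and \eqref{large}, the probability is \(O(s^{3-4\epsilon})\).

\emph{Case 3:} \(m_0\ge R_1\) and \(m_1<R_2\). If \(V_0\) fails, then \(|f_0|\ge R_1/2\) on \(I\), and \(\phi=f_1+f_2+f_1f_2/f_0\) is smooth there. At a zero of \(\phi\) we have \(f_1f_2\le0\), and hence
\[\phi'=f_1'(1+f_2/f_0)+f_2'(1+f_1/f_0)-f_1f_2f_0'/f_0^2>0.\]
So \(\phi\) has at most one zero in \(I\), which is a contradiction. Thus \(V_0\) occurs.

If in addition \(\sup_I|\tilde f|\ge R_1\), the probability is \(O(s^{3-3\epsilon})\) by independence. Otherwise, two consecutive zeros of \(f_0+\tilde f\) in \(I\) enclose a pole of \(f_0\), and \(|f_0|<R_1\) at both zeros. Move this pole to \(0\) and remove its term. Unless its mark is less than \(2s^\epsilon\), the event \(\mathcal E\) of Lemma~\ref{three} occurs with \(2s\) in place of \(s\). By the Mecke formula and \eqref{moments}, the probability is \(O(s^3)\).
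\end{proof}

\begin{proof}[Proof of the lower bound]
Consider consecutive poles \(t<t'\) of \(f_r\) with \(x/2<t'-t\le x\). Require that their marks lie in a fixed large compact subset of \((0,\infty)\), and that the rest of \(f_r\) and its derivative are bounded on \([t,t']\) by a fixed large constant. We call the zero of \(f_r\) between them an \emph{\(x\)-zero}. For small \(x\), the Mecke formula shows that \(x\)-zeros have intensity \(\gtrsim x\). An \(x\)-zero is at distance \(\asymp x\) from \(t\) and \(t'\), and \(f_r'\asymp x^{-2}\) within a small fixed multiple of \(x\) from it.

Take dyadic numbers \(x\in[s^{0.6},s^{0.5}]\) and \(w\in[s^{0.2},s^{0.1}]\). Put \(\ell=\epsilon_0sw/x\), with \(\epsilon_0\) small and fixed, so that \(s\ll\ell\ll w\). Place the origin at a typical \(x\)-zero of \(f_0\). This does not change the law of \(f_1\) and \(f_2\), and \(|\Phi_0(\pm s)|\lesssim x^2/s\). With probability \(\gtrsim w\ell\), the interval \([\ell,2\ell]\) contains a \(w\)-zero of \(f_1\), since it cannot contain two. In that case
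\[|\Phi_1(0)|\asymp w^2/\ell\gg1,\qquad\Phi_1'\asymp\frac{w^2}{\ell^2}=\frac{x^2}{\epsilon_0^2s^2}\quad\text{on }[-s,s].\]
By the Cauchy law of \(\Phi_2(0)\), the inequality \(|\Phi_1(0)+\Phi_2(0)|\le x^2/s\) then holds with conditional probability \(\gtrsim(x^2/s)(\ell/w^2)^2\).

Suppose that both events occur. If \(\epsilon_0\) is small, then either \(\Phi_2\) has a pole in \((0,s]\) or \(\Phi(s)>0\). Since \(\Phi(0+)=-\infty\), in both cases \(\Phi\) has a zero in \((0,s]\). Likewise it has a zero in \([-s,0)\). The spacings of length at most \(2s\) obtained in this way have intensity at least a constant times
\[x\cdot w\ell\cdot\frac{x^2}s\cdot\frac{\ell^2}{w^4}=\epsilon_0^3s^2.\]
Different pairs \((x,w)\) give different spacings, because each spacing contains exactly one pole of \(\Phi\), and \(w\) is determined by the two poles of \(f_1\) that surround it. There are \(\gtrsim\log^2s\) pairs.
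\end{proof}

\begin{rmk}
Case 1 describes a neighborhood of the conical point \(f_0=f_1=f_2=0\), where the whole matrix \(M\) vanishes. In \cite{Lee}, symmetry forces this to happen at the Dirac points. Here the spectrum comes close to it by chance, and very elongated cones produce the logarithms. We have not determined the exact order of \(\G(s)/s^2\).
\end{rmk}

\appendix
\section{The unperturbed spectrum}\label{app}
In this section we prove Proposition~\ref{poisson}. We first reduce it to a lattice point problem, and then solve that problem by the method of moments.

\subsection{Separation of variables}
The factor \(f\) of \(\psi_n\) satisfies \(f(y+2\pi)=(-1)^jf(y)\) and is even. So it solves
\[-f''+p_j^2f=\lambda Wf\quad\text{on }[0,\pi],\qquad f'(0)=0,\]
with \(f'(\pi)=0\) for even \(j\) and \(f(\pi)=0\) for odd \(j\). For \(\theta>0\), define \(h=h(\theta,\omega)\) and \(c=1/h\) by
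\begin{equation}\label{h}
\theta=\frac1\pi\int_0^\pi(hW_\omega-1)_+^{1/2}dy.
\end{equation}
Let \(\theta_*\) correspond to \(c=W(\pi)\). Away from \(\theta_*\) there is either no turning point or a simple one, and \(h\) is smooth in \(\theta\) and \(W\). Let \(\Theta\subset(0,\infty)\) be the union of two compact intervals with rational endpoints, one on each side of \(\theta_*\).

A \emph{label} is a pair \(\mathbf n=(p,q)\) with \(p=|p_j|\) and slope \(\theta=q/p\in\Theta\), where
\[q\in j/2+\Z\ \text{ if }\theta>\theta_*,\qquad q\in1/4+\Z\ \text{ if }\theta<\theta_*.\]
We use the standard WKB asymptotics with zero or one simple turning point \cite[Chapters 10, 11]{Ol}, \cite{Fe}, in the following form. Each sufficiently large label corresponds to one of the eigenfunctions \(\psi_n\), different labels correspond to different ones, and uniformly as \(|\mathbf n|\to\infty\),
\begin{equation}\label{wkb}
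\lambda_n=H(\mathbf n)+h_0(\theta)+o(1),\qquad b_n=\beta(c)+o(1),\qquad H(\mathbf n):=p^2h(\theta,\omega).
\end{equation}
Here \(h_0\) is continuous on \(\Theta\). The first formula is the Bohr--Sommerfeld rule with its first correction. The second comes from normalizing the wave \((W-c)^{-1/4}\cos(\sqrt\lambda\int_0^y\sqrt{W-c})\). We need \eqref{wkb} only for each fixed \(W\).

The \emph{type} of a label is the pair \((\operatorname{sign}p_j,\ j\bmod6)\). There are twelve types, or six if \(k=0\). Over each component of \(\Theta\), the labels of one type are the points of a translate of \(\sqrt3\Z\times\Z\). By the assumption on \(k\), the distances between distinct labels over one component are bounded below.

Since \(dp\,dq=dH\,d\theta/(2h)\), the labels of one type have density \(dH\,d\sigma\), where
\begin{equation}\label{sigma}
d\sigma=\frac{d\theta}{2\sqrt3\,h}=\frac{c^{-1/2}\tau(c)\,dc}{4\sqrt3\,\pi}.
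\end{equation}
The sum of \(\sigma\) over all types is \(d\) times the law of \(c\) used to define a mark.

\begin{lem}\label{nondeg}
No nonzero finitely supported distribution on \((0,\infty)\setminus\{\theta_*\}\) annihilates all the functions \(\partial_{\omega_l}h(\cdot,\omega)\).
\end{lem}

\begin{proof}
By \eqref{h}, the derivative of \(h\) when \(W\) moves in the direction \(\phi\) is
\[-\frac1{c\,\tau(c)}\int_0^\pi\phi\,(W-c)_+^{-1/2}dy.\]
Such a distribution would give a nonzero finite sum \(\sum a_{im}\partial_c^m|_{c=c_i}\) annihilating the integral for every \(\phi=\cos ly\), and hence for every smooth even periodic \(\phi\). Take \(\phi\) supported in \(\{W>\max c_i\}\). Then \(\sum a_{im}\partial_c^m(v-c)^{-1/2}|_{c=c_i}\) vanishes for \(v\) in an interval. By analyticity it vanishes for all \(v>\max c_i\). Letting \(v\) decrease to the largest \(c_i\) shows that its coefficients are zero. Repeating this, we find that all \(a_{im}\) are zero.
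\end{proof}

\subsection{Lattice points near a smooth random curve}
Fix a parameter with all \(|\omega_l|<1\), a set \(\Theta\) for it, and an upper bound for the size of the tuples below. The divided differences
\[\phi[\theta_1],\quad\phi[\theta_1,\theta_2],\quad\dots,\quad\phi[\theta_1,\dots,\theta_m]\]
are linearly independent finitely supported distributions. They depend continuously on the nodes, also when nodes coincide. By Lemma~\ref{nondeg} and compactness, there are an integer \(D\) and a neighborhood of the parameter on which the matrix
\begin{equation}\label{dd}
\big(\partial_{\omega_l}h[\theta_1,\dots,\theta_i]\big)_{i\le m,\ l<D}
\end{equation}
has rank \(m\) and least singular value bounded below, for all nodes in or near \(\Theta\).

Increasing \(D\), we may assume that the neighborhood restricts only the first \(D\) coordinates, and restricts them to a ball. We freeze the other coordinates. Let \(\langle\cdot\rangle\) denote integration against a smooth nonnegative weight with compact support in the ball.

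We use the following volume bound. If a map from the ball to \(\R^m\) has bounded \(C^2\) norm, and its differential has least singular value at least \(\delta\), then
\begin{equation}\label{vol}
\langle1_{\text{preimage of a box}}\rangle\lesssim\delta^{-C}\operatorname{vol}(\text{box}).
\end{equation}
This follows from the inverse function theorem on balls whose radius is a small multiple of \(\delta\).

Below, \(E_1,\dots,E_m\in[aT,bT]\) are arbitrary, so all relevant labels have size \(\asymp\sqrt T\). A tuple is \emph{\(\delta\)-separated} if its slopes differ pairwise by at least \(\delta\).

\begin{lem}\label{sep}
Let \(T^{-1/4}\le\delta<1\) and \(\phi_i\in C_c^\infty(\R)\). Let \(\mathcal A\subset\Theta^m\) be a set of \(\delta\)-separated tuples, defined by restricting the \(\theta_i\) and the \(|\theta_i-\theta_{i'}|\) to intervals. Summing over labels of prescribed types with slopes in \(\mathcal A\), we have
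\[
\Big\langle\sum\prod_i\phi_i(H(\mathbf n_i)-E_i)\Big\rangle=\langle\sigma^{\otimes m}(\mathcal A)\rangle\prod_i\int\phi_i+O(\delta^{-C}T^{-1/2}).
\]
\end{lem}

\begin{proof}
Let \(P\) be the product. Regard \(J=\langle P\rangle\) as a function of real vectors \(\mathbf n_i\) with \(\delta/2\)-separated slopes. The divided differences are combinations of the values \(h(\theta_i)\) with coefficients \(O(\delta^{-C})\). By \eqref{dd}, the map \(\omega\mapsto(H(\mathbf n_i)/T)_i\) therefore has least singular value \(\gtrsim\delta^C\). So \eqref{vol} gives \(|J|\lesssim\delta^{-C}T^{-m}\).

There are also vector fields \(X_i\) in \(\omega\), of \(C^1\) norm \(O(\delta^{-C})\), such that \(X_iH(\mathbf n_{i'})\) equals \(T\) for \(i=i'\) and \(0\) otherwise. Then \(\nabla_{\mathbf n_i}P=T^{-1}\nabla H(\mathbf n_i)\,X_iP\). Integration by parts in \(\omega\) and \eqref{vol} give \(|\nabla J|\lesssim\delta^{-C}T^{-m-1/2}\).

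There are \(O(T^m)\) relevant lattice cells, and \(O(T^{m-1/2})\) of them meet the boundary of the region of summation. So the sum of \(J\) equals its integral up to the stated error. The integral is computed for each \(\omega\) by \eqref{sigma}.
\end{proof}

\begin{lem}\label{close}
Fix \(L\), and let \(0<2\delta\le\eta\) be small. Count the tuples of labels \((\mathbf n_1,\dots,\mathbf n_m,\mathbf n')\) whose first \(m\) entries are \(\eta\)-separated and which satisfy
\[
|H(\mathbf n_i)-E_i|\le L,\qquad\mathbf n'\ne\mathbf n_1,\qquad|\theta'-\theta_1|\le\delta,\qquad|H(\mathbf n')-H(\mathbf n_1)|\le2L.
\]
The average \(\langle\cdot\rangle\) of this count is \(O(\eta^{-C}\delta)\).
\end{lem}

\begin{proof}
With \(\Delta=\theta'-\theta_1\), we have
\[H(\mathbf n')-H(\mathbf n_1)=p'^2\Delta\,h[\theta_1,\theta']+(p'^2-p_1^2)h(\theta_1).\]
If a tuple is counted for some \(\omega\), then \(|p'^2-p_1^2|\lesssim T|\Delta|+1\). Hence \(|\mathbf n'-\mathbf n_1|\lesssim\sqrt T|\Delta|+T^{-1/2}\). Since distinct labels are uniformly apart,
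\[1\lesssim|\mathbf n'-\mathbf n_1|\lesssim\sqrt T|\Delta|.\]
So \((H(\mathbf n')-H(\mathbf n_1))/(T\Delta)\) equals \((p'^2/T)h[\theta_1,\theta']\) plus a bounded constant times \(h(\theta_1)\).

The divided differences at the nodes \(\theta_1,\theta',\theta_2,\dots,\theta_m\) are combinations of \(h[\theta_1,\theta']\) and the \(h(\theta_i)\), with coefficients \(O(\eta^{-C})\). Therefore this quotient and the functions \(H(\mathbf n_i)/T\) form a map with bounded \(C^2\) norm and least singular value \(\gtrsim\eta^C\). By \eqref{vol}, the tuple contributes at most a constant times
\[\frac{\eta^{-C}T^{-m}}{T|\Delta|}\lesssim\frac{\eta^{-C}T^{-m}}{\sqrt T\,|\mathbf n'-\mathbf n_1|}.\]
We sum this over \(|\mathbf n'-\mathbf n_1|\lesssim\delta\sqrt T\), and then over the \(O(T^m)\) choices of the other labels.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{poisson}]
Fix an integer \(L\), and put \(\eta=(\log T)^{-4}\) and \(\delta=\exp(-\sqrt{\log T})\). Then \(\eta^{-C}\delta\) and \(\delta^{-C}T^{-1/2}\) are \(O(\eta)\). Call a label \emph{crowded} if another label has slope within less than \(\eta\) of its slope and value of \(H\) within \(2L\) of its value. Let \(\Xi_E\) be the configuration of triples \((H(\mathbf n)-E,\theta,\text{type})\) given by the uncrowded labels with \(|H(\mathbf n)-E|\le L\). These labels are \(\eta\)-separated. By Lemma~\ref{sep}, the moments \(\langle(\#\Xi_E)^m\rangle\) are bounded.

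Take nonnegative \(\phi_i\in C_c^\infty(-L,L)\), intervals \(I_i\subset\Theta\) and prescribed types. Let \(\gamma(\omega)=\prod_i\sigma(I_i)\int\phi_i\). We claim that the sum over \(\eta\)-separated tuples of uncrowded labels of these types, with \(\theta_i\in I_i\), satisfies
\begin{equation}\label{pruned}
\Big\langle\sum\prod_i\phi_i(H(\mathbf n_i)-E_i)\Big\rangle=\langle\gamma\rangle+O(\eta).
\end{equation}
By Lemma~\ref{sep}, this holds for the sum over all \(3\eta\)-separated tuples, and the other \(\eta\)-separated tuples contribute \(O(\eta)\). It remains to remove the \(3\eta\)-separated tuples in which some entry, say \(\mathbf n_1\), is crowded by a label \(\mathbf n'\). Those with \(|\theta'-\theta_1|\ge\delta\) contribute \(O(\eta)\), by Lemma~\ref{sep} for \(m+1\) labels. The others contribute \(O(\eta)\) by Lemma~\ref{close}. This proves \eqref{pruned}.

Let \(S_E\) be the sum in \eqref{pruned} with all \(E_i=E\). It runs over all tuples of distinct points of \(\Xi_E\) with the given types and slopes. Using \(\gamma\) as part of the weight, we get \(\langle S_E\gamma\rangle=\langle\gamma^2\rangle+O(\eta)\).

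The product \(S_ES_{E'}\) equals a sum of the form \eqref{pruned} with \(2m\) entries, unless a point of \(\Xi_E\) and a point of \(\Xi_{E'}\) have slopes within \(\eta\). In that case the difference is \(O((\#\Xi_E\,\#\Xi_{E'})^m)\). There are \(O(\eta T^2)\) pairs of relevant labels with slopes within \(\eta\). So for every \(\omega\), the exceptional pairs \((E,E')\) have measure \(O(\eta T^2)\). By the Cauchy--Schwarz inequality and the moment bound,
\[
\Big\langle\Big|\frac1{(b-a)T}\int_{aT}^{bT}S_E\,dE-\gamma\Big|^2\Big\rangle\lesssim\eta^{1/2}=(\log T)^{-2}.
\]
This is summable along \(T=2^i\). So along this sequence, the mean of \(S_E\) tends to \(\gamma\) almost everywhere in the ball. We now use Fubini's theorem in the frozen coordinates and, for each \(m\), a countable cover by the neighborhoods above. Thus for almost every \(W\), the convergence holds for all \(m\), \(L\) and \(\Theta\), all rational \(a<b\), and a countable dense family of test functions and intervals.

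Fix such a \(W\). The factorial moments of \(\Xi_E\) converge to those of the Poisson process with intensity \(dt\,d\sigma\) for each type. Hence \(\Xi_E\) converges to that process on \((-L,L)\). By an elementary lattice point count, the mean number of all labels in a window has the same limit as the mean number of uncrowded ones. So we may restore the crowded labels, and then \(L\) is arbitrary. For general \(T\), we write \(T=2^it\) with \(1\le t<2\) and approximate \([at,bt]\) by one of finitely many rational intervals. This removes the restrictions on \(T\), \(a\) and \(b\).

Finally we use \eqref{wkb}. The shift \(t\mapsto t+h_0(\theta)\) preserves the limiting Poisson law, the marks \(b_n\) converge to \(\beta(c)\), and the types are equally divided among the three classes. By \eqref{sigma} and Weyl's law, the density of the eigenvalues without a label tends to zero as \(\Theta\) exhausts \((0,\infty)\setminus\{\theta_*\}\). So does the probability that one of them lies in a given window. After scaling \(t\) by \(d\), the limit is \(\Pi\).
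\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} M. Aizenman and S. Warzel, \emph{On the ubiquity of the Cauchy distribution in spectral problems}, Probab. Theory Related Fields 163 (2015), 61--87.
\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn and H. Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.
\bibitem{AS} S. Albeverio and P. \v{S}eba, \emph{Wave chaos in quantum systems with point interaction}, J. Stat. Phys. 64 (1991), 369--383.
\bibitem{vBE} B. von Bahr and C.-G. Esseen, \emph{Inequalities for the \(r\)th absolute moment of a sum of random variables, \(1\le r\le2\)}, Ann. Math. Statist. 36 (1965), 299--303.
\bibitem{BT} M. V. Berry and M. Tabor, \emph{Level clustering in the regular spectrum}, Proc. Roy. Soc. London A 356 (1977), 375--394.
\bibitem{BGS} E. Bogomolny, U. Gerland and C. Schmit, \emph{Singular statistics}, Phys. Rev. E 63 (2001), 036206.
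\bibitem{Fe} M. V. Fedoryuk, \emph{Asymptotic Analysis: Linear Ordinary Differential Equations}, Springer, 1993.
\bibitem{FW} C. L. Fefferman and M. I. Weinstein, \emph{Honeycomb lattice potentials and Dirac points}, J. Amer. Math. Soc. 25 (2012), 1169--1220.
\bibitem{Ku} P. Kurlberg, \emph{Level repulsion for arithmetic toral point scatterers in dimension 3}, arXiv:1805.02428.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{Lee} M. Lee, \emph{Dirac cones for point scatterers on a honeycomb lattice}, arXiv:1402.5179.
\bibitem{Lu} C. Lutsko, \emph{Spacing statistics for a point scatterer on the cubic three-torus}, arXiv:2610.10031.
\bibitem{Maj} P. Major, \emph{Poisson law for the number of lattice points in a random strip with finite area}, Probab. Theory Related Fields 92 (1992), 423--464.
\bibitem{Mar} J. Marklof, \emph{Pair correlation densities of inhomogeneous quadratic forms}, Ann. of Math. 158 (2003), 419--471.
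\bibitem{Mi} N. Minami, \emph{On the Poisson limit theorems of Sinai and Major}, Comm. Math. Phys. 213 (2000), 203--247.
\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{RU1} Z. Rudnick and H. Uebersch\"ar, \emph{Statistics of wave functions for a point scatterer on the torus}, arXiv:1109.4582.
\bibitem{RU2} Z. Rudnick and H. Uebersch\"ar, \emph{On the eigenvalue spacing distribution for a point scatterer on the flat torus}, arXiv:1208.5920.
\bibitem{Seba} P. \v{S}eba, \emph{Wave chaos in singular quantum billiard}, Phys. Rev. Lett. 64 (1990), 1855--1858.
\bibitem{Sh} T. Shigehara, \emph{Conditions for the appearance of wave chaos in quantum singular systems with a pointlike scatterer}, Phys. Rev. E 50 (1994), 4357--4370.
\bibitem{Si} Ya. G. Sinai, \emph{Poisson distribution in a geometric problem}, Adv. Soviet Math. 3 (1991), 199--214.
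\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}
\end{document}
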